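# Networks with mobile users in heavy traffic: general service requirements and the sharp mobility threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borst and Simatos proved a heavy-traffic diffusion limit for a network of processor-sharing nodes whose users move independently of their service. They assumed Poisson arrivals, exponential service requirements and a fixed Markovian mobility. We prove a measure-valued version for every service distribution of finite variance, every arrival process satisfying a functional central limit theorem, and possibly non-Markovian mobility. At space scale $n$, the mixing time of the mobility need only be $o(n)$, and this threshold is sharp. We also obtain the steady-state and sojourn-time limits.

## 1. Previous results and what is new

The model is due to Borst, Proutière and Hegde [1]. Simatos and Tibi [2] proved its fluid limit and its spatial homogenization.

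The strongest heavy-traffic result I know for it is that of Borst and Simatos [3]. They assume Poisson arrivals, exponential requirements, and users moving according to a fixed irreducible generator $Q$ with stationary law $\pi$. The loads satisfy $\rho_n\le1$ and $n(1-\rho_n)\to\alpha\ge0$. They show that the queue-length vector $x(n^2\cdot)/n$, started empty, converges to $\pi$ times a reflected Brownian motion. For $\alpha>0$ they also obtain the limits of the stationary law, its moments and the sojourn times.

For general requirements, the benchmarks concern a single server.

- Gromoll [4] proved the measure-valued diffusion limit of the $GI/GI/1$ processor-sharing queue, assuming $4+\varepsilon$ moments for the requirements. The multiclass extension [5] makes the same moment assumption.
- Lambert, Simatos and Zwart [6] reached finite variance, for Poisson arrivals and the queue-length process.
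- Grishechkin [7] studied the steady state in heavy traffic.

This paper goes beyond these results as follows.

1. **Service and arrivals.** The diffusion limit of [3] holds for any service law of finite variance and for general arrivals, with drift of either sign. We also identify the joint distribution of locations and residual requirements (Theorem 1). Even for one node, this lowers the moment assumption of [4] from $4+\varepsilon$ to $2$, for an empty start and a fixed service law.
2. **Steady state.** For renewal arrivals, the heavy-traffic and long-time limits can be interchanged under second moments only. For Poisson arrivals the limit is insensitive to the service law (Theorem 2).
3. **Mobility.** Mobility may be non-Markovian and may slow down with $n$. For generators $\theta_nQ$ in a network whose loads are not balanced node by node, the limit theorems hold if and only if $n\theta_n\to\infty$ (Theorem 3).

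We do not address convergence of stationary moments.

The proof uses fluid-scale time windows, as in Bramson [8] and Gromoll [4]. It compares users with freely moving particles, as in [2, 3], and reduces the fluid model to a renewal equation, as in [9]. There are two further ingredients. One is a dyadic estimate on large jobs that needs only finite variance. The other is to take fluid limits on $(-\infty,0]$, so that a Liouville theorem replaces rates of convergence to equilibrium.

## 2. Model and results

Fix $K\ge1$ and a probability vector $\pi$ on $\{1,\dots,K\}$ with $\underline\pi=\min_k\pi_k>0$. We consider a sequence of networks indexed by $n$, and usually omit the index.

Node $k$ has capacity $\mu_k\ge0$, which may depend on $n$. We choose units so that $\sum_k\mu_k=1$ and the mean requirement is $1$.

The network starts empty. Users arrive at times $0<t_1\le t_2\le\cdots\to\infty$, with counting process $A$. User $i$ has a requirement $S_i>0$ and a càdlàg trajectory $\xi_i(t)\in\{1,\dots,K\}$. The trajectory is defined for all $t\ge t_i$, even after the user has left.

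Let $x_k(t)$ be the number of users present at node $k$. Each of them is served at rate $\mu_k/x_k(t)$. User $i$ leaves when its residual requirement $w_i(t)$ reaches $0$.

The following two assumptions hold throughout.

**(S)** The $S_i$ are i.i.d. and independent of the arrival times. Their law $F$ does not depend on $n$, and has mean $1$ and variance $\sigma_S^2<\infty$.

**(M)** Let $\mathcal G=\sigma(t_i,S_i,\xi_i(t_i):i\ge1)$. Under the conditional law given $\mathcal G$, the trajectories are independent. Moreover, there are deterministic $d_n=o(n)$, $\varepsilon_n\to0$ and $h_n\in(0,1]$ with $\log h_n=o(n)$ such that, for all $i,k$, all $s\ge t_i$ and all $u\ge s+d_n$,
$$
\mathbb P\big(\xi_i\equiv k\text{ on }[u,u+h_n]\ \big|\ \mathcal G,\ (\xi_i(v))_{t_i\le v\le s}\big)\ge\pi_k-\varepsilon_n .
$$

Thus $d_n$ is a mixing time, and $h_n$ only excludes exponentially fast oscillation.

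For example, (M) holds for Markov chains with generator $\theta_nQ$ when $Q$ is irreducible with stationary law $\pi$, $n\theta_n\to\infty$ and $\log(1+\theta_n)=o(n)$. Take $d_n=\sqrt{n/\theta_n}$ and $h_n=1/(n+n\theta_n)$. It also holds for functions of irreducible finite Markov chains, which allows phase-type dwell times and memory of direction.

Put
$$
\bar F(y)=\mathbb P(S_1>y),\qquad \bar F_e(y)=\int_y^\infty\bar F,\qquad \beta=\int_0^\infty\bar F_e=\frac{1+\sigma_S^2}{2}.
$$
For $y\ge0$, let $x_k(t,y)$ be the number of users at node $k$ with $w_i(t)>y$. Let $Z(t,y)=\sum_kx_k(t,y)$ and $Z(t)=Z(t,0)$. The workload $W(t)=\int_0^\infty Z(t,y)\,dy$ satisfies
$$
W=X+I,\qquad X(t)=\sum_{i\le A(t)}S_i-t,\qquad I(t)=\int_0^t\sum_k\mu_k1_{\{x_k(u)=0\}}\,du. \tag{1}
$$
A single server of capacity $1$ with the same input has workload
$$
W^*(t)=\sup_{0\le s\le t}\big(X(t)-X(s)\big)\le W(t).
$$
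We measure the distance from complete collapse by
$$
\Delta^*(t)=W(t)-W^*(t)+\max_k\sup_{y\ge0}\Big|x_k(t,y)-\pi_k\bar F_e(y)\frac{W^*(t)}\beta\Big| .
$$

**Theorem 1 (diffusion limit).** *Suppose that $(A(n^2t)-n^2t)/n\Rightarrow Y(t)$ in the Skorokhod space, where $Y$ is continuous. Then for every $T$,*
$$
\sup_{t\le Tn^2}\Delta^*(t)/n\to0\quad\text{in probability}.
$$
*Consequently*
$$
\Big(\frac{x(n^2\cdot)}n,\frac{W(n^2\cdot)}n\Big)\Rightarrow\Big(\frac{\mathcal W}{\beta}\,\pi,\ \mathcal W\Big),
$$
*where $\mathcal W$ is $Y+\sigma_SB$ reflected at zero and $B$ is a standard Brownian motion independent of $Y$.*

In the setting of [3], $\beta=1$ and $\mathcal W$ has drift $-\alpha$ and variance $2$. Undoing our choice of time unit gives Theorem 5.1 of [3].

For the steady state we use the following assumption.

**(R)** $A$ is a stationary renewal process with gaps distributed as $U/\rho_n$. Here $U>0$ has a fixed law with mean $1$ and variance $\sigma_A^2<\infty$. Also $\sigma^2:=\sigma_A^2+\sigma_S^2>0$ and $n(1-\rho_n)\to\alpha\in(0,\infty)$.

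Under (R), Theorem 1 applies, and $\mathcal W$ is a reflected Brownian motion with drift $-\alpha$ and variance $\sigma^2$.

**Theorem 2 (steady state).** *Assume (R), and let $E$ be exponential with rate $\alpha(1+\sigma_S^2)/(\sigma_A^2+\sigma_S^2)$.*

*(a) For every $\varepsilon>0$, $\sup_{t\ge0}\mathbb P(\Delta^*(t)>\varepsilon n)\to0$.*

*(b) If $\tau_n/n^2\to\infty$, then $x(\tau_n)/n\Rightarrow E\pi$.*

*(c) Suppose also that the marks $(S_i,\xi_i(t_i+\cdot))$ are i.i.d. and independent of $A$. Then for large $n$, $x(t)$ converges in law as $t\to\infty$ to a finite random vector $x(\infty)$, and $x(\infty)/n\Rightarrow E\pi$.*

For Poisson arrivals $\sigma_A=1$, so $E$ has rate $\alpha$ whatever $F$ is.

**Theorem 3 (sharp threshold).** *Assume (S) and (R), with capacities $\mu=(\mu_k)$ independent of $n$. Let the entry nodes be i.i.d. with a fixed law $\gamma\ne\mu$, independent of arrival times and requirements. In place of (M), let users move independently with generator $\theta_nQ$, where $0<\theta_n\le1$ and $Q$ is irreducible with stationary law $\pi$.*

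*Fix $t>0$ and a sequence with $\tau_n/n^2\to\infty$. The following are equivalent:*

*(i) $n\theta_n\to\infty$;*

*(ii) $x(n^2t)/n\Rightarrow\mathcal W(t)\pi/\beta$;*

*(iii) $x(\tau_n)/n\Rightarrow E\pi$.*

**Corollary 4 (sojourn times).** *Let $\chi_n$ be the sojourn time of the first user arriving after time $s_n$. In the setting of Theorem 1 with $s_n=n^2t$, we have $\chi_n/n\Rightarrow S\,\mathcal W(t)/\beta$. Under (R) with $s_n/n^2\to\infty$, we have $\chi_n/n\Rightarrow SE$. In both cases $S$ has law $F$ and is independent of the other factor.*

## 3. A multiscale collapse theorem

Theorems 1 and 2 follow from a single statement, in which the allowed error grows as one looks further into the past. Fix deterministic times $\tau=\tau_n\ge0$ and define
$$
\mathcal N=\{n,2n,4n,\dots\},\qquad J_N=[0,\tau]\cap[\tau-N^2,\tau],\qquad b(t)=\min\{N\in\mathcal N:t\in J_N\}.
$$
The function $b$ is a nonincreasing, right-continuous step function on $[0,\tau]$, with $b(\tau)=n$ and $b(t-)\le2b(t)$. Moreover,
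$$
b(s)\ge4b(t)\quad\Longrightarrow\quad t-s\ge b(s)^2/8, \tag{2}
$$
because then $\tau-s>b(s)^2/4$ and $\tau-t\le b(s)^2/16$.

Consider two conditions on the input.

**(H1)** In probability,
$$
\sup_{N\in\mathcal N}\ \sup_{s,t\in J_N,\ |t-s|\le N}\frac{|A(t)-A(s)-(t-s)|+|X(t)-X(s)|}N\to0 .
$$

**(H2)** The following random variables are tight:
$$
M_n=\sup_{0\le s\le t\le\tau}\frac{X(t)-X(s)+b(s)}{b(t)} .
$$

**Theorem 5.** *Under (H1) and (H2), $\sup_{t\le\tau}\Delta^*(t)/b(t)\to0$ in probability.*

We prove this in Sections 4–6, where (H1) is in force. We write *whp* for "with probability tending to one as $n\to\infty$".

Let $\mathcal A$ be the event that, for every $N\in\mathcal N$, every subinterval of $J_N$ of length at most $N$ contains at most $2N$ arrivals. This event depends only on $A$, and it holds whp by (H1). On $\mathcal A$, the interval $J_N$ contains at most $2N^2$ arrivals.

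We will also use the following consequence of comparing a sum with an integral. If $f\ge0$ is nonincreasing, $j\ge1$ and $\int_0^\infty u^{j-1}f(u)\,du<\infty$, then
$$
\sum_{N\in\mathcal N}N^jf(\varepsilon N)\to0\qquad\text{for every }\varepsilon>0. \tag{3}
$$

## 4. Probabilistic estimates

Let $\mathcal F_s$ be generated by $\mathcal G$ and the trajectories up to time $s$. The state of the network at time $s$ is $\mathcal F_s$-measurable. Given $\mathcal F_s$, the future trajectories are independent.

Summing (M) over the other nodes gives $|\mathbb P(\xi_i(v)=k\mid\mathcal F_u)-\pi_k|\le K\varepsilon_n$ for $u\ge t_i$ and $v\ge u+d_n$. Expanding the square as a double integral, we obtain for $s\ge t_i$ and $\ell>0$
$$
\mathbb E\Big[\Big(\frac1\ell\int_s^{s+\ell}(1_{\{\xi_i(u)=k\}}-\pi_k)\,du\Big)^2\,\Big|\,\mathcal F_s\Big]\le\frac{2d_n}\ell+K\varepsilon_n. \tag{4}
$$

Choose a node $k_*$ with $\mu_{k_*}\ge1/K$. Fix $C\ge1$ and put
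$$
\kappa=8KC/\underline\pi,\qquad p(r)=\bar F(r)+6e^{-r}.
$$
By (S), $\int_0^\infty rp(r)\,dr<\infty$.

**Lemma 6 (ages).** *For large $n$ there are random variables $R_i\ge\max(S_i,1)$ with the following properties.*

*(a) $\mathbb P(R_i>r\mid A)\le p(r)$. For every finite set $\Gamma$ of indices determined by $A$,*
$$
\mathbb E\big[e^{\#\{i\in\Gamma:R_i>r\}}\mid A\big]\le e^{2|\Gamma|p(r)} .
$$

*(b) If $N\ge n$, user $i$ is present at time $t$, and $Z\le CN$ on $[t_i,t]$, then $t-t_i\le\kappa NR_i$.*

*Proof.* Cut $[t_i,\infty)$ into blocks of length $n$. Call a block bad if $\xi_i$ spends less than $\underline\pi n/2$ of it at $k_*$. By (4) and Chebyshev's inequality, for large $n$ each block is bad with conditional probability at most $1/64$ given the past. So, given $\mathcal G$, the probability that at least half of the first $j$ blocks are bad is at most $2^j64^{-j/2}=4^{-j}$.

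Let $G_i$ be the least integer $g\ge1$ such that, for every $j\ge g$, fewer than half of the first $j$ blocks are bad. Given $\mathcal G$, the $G_i$ are independent and $\mathbb P(G_i>r\mid\mathcal G)\le6e^{-r}$. Set $R_i=\max(S_i,G_i)$.

The tail bound in (a) follows. Conditioning first on $\mathcal G$ and then using (S) bounds the exponential moment by $(1+(e-1)p(r))^{|\Gamma|}$, which completes (a).

If $t-t_i\ge nG_i$, then $\xi_i$ spends at least $\underline\pi(t-t_i)/8$ of $[t_i,t]$ at $k_*$. There, under the hypotheses of (b), the user is served at rate at least $1/(KCN)$. If $t-t_i>\kappa NR_i$, it would have received more than $R_i\ge S_i$ units of service, which is impossible. ∎

Call $t\in[0,\tau]$ **admissible** if $Z(u)\le Cb(u)$ for all $u\le t$. Since $b$ is nonincreasing, every user present at an admissible time $t$ satisfies
$$
t-t_i\le\kappa\,b(t_i)R_i. \tag{5}
$$

**Lemma 7 (large or old jobs).** *There are deterministic numbers $\eta(L)$, $L=1,2,4,\dots$, tending to $0$, such that for each $L$ the following holds whp. At every admissible time $t$, all users present satisfy $b(t_i)\le2b(t)$, and*
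$$
\sum_{i\text{ present at }t}R_i1_{\{R_i>L\}}\le\eta(L)\,b(t).
$$

*Proof.* We work on $\mathcal A$ and condition on $A$. In this proof $r$ ranges over $1,2,4,\dots$, so that $\sum_rr^2p(r)<\infty$.

Let $\varepsilon=\min(1/L,1/(16\kappa))$. By (3), $\sum_N2N^2p(\varepsilon N)\to0$. Hence whp $R_i\le\varepsilon b(t_i)$ for all users arriving by time $\tau$. Then (5) gives $t-t_i\le b(t_i)^2/16$, and (2) forces $b(t_i)\le2b(t)$.

For $N\in\mathcal N$ and $r\le N$, put $q=N/r$. Partition $J_N$ into at most $2q$ intervals of length $Nr$, the last possibly shorter. Each contains at most $2Nr$ arrivals. Let $H$ count those with $R_i>r$ in one such interval, and put $a=4Nrp(r)$. By Lemma 6(a) and Markov's inequality applied to $e^H-1$,
$$
\mathbb P(H\ge a+\sqrt q\mid A)\le\frac{e^a-1}{e^{a+\sqrt q}-1}\le2ae^{-\sqrt q}.
$$
Summing over all intervals, all $N$ and all $r$ gives at most
$$
16\sum_rr^2p(r)\sum_{N\in\mathcal N,\ N\ge r}(N/r)^2e^{-\sqrt{N/r}} .
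$$
The inner sum is bounded uniformly in $n$ and $r$, and it tends to $0$ for fixed $r$. By dominated convergence, whp all these counts satisfy $H\le4Nrp(r)+\sqrt{N/r}$.

Now let $t$ be admissible and take $N=2b(t)$. Every user present at $t$ arrived in $J_N$ and has $R_i\le N/L$. By (5), those with $r<R_i\le2r$ arrived in $[t-2\kappa Nr,t]$, which meets at most $2\kappa+2$ intervals of the partition. The sum in the lemma is therefore at most
$$
\sum_{L\le r\le N/L}2r(2\kappa+2)\Big(4Nrp(r)+\sqrt{N/r}\Big)\le16(\kappa+1)N\Big(\sum_{r\ge L}r^2p(r)+L^{-1/2}\Big).
$$
Take $\eta(L)=32(\kappa+1)\big(\sum_{r\ge L}r^2p(r)+L^{-1/2}\big)$. ∎

An *$N$-run* is a set of at most $N$ consecutively numbered users arriving in $J_N$. For an integer $L\ge1$, define
$$
D_i^{N,L}=\max_k\sup_{0\le u\le LN}\frac1N\Big|\int_{t_i}^{t_i+u}(1_{\{\xi_i(v)=k\}}-\pi_k)\,dv\Big| .
$$

**Lemma 8 (uniform laws of large numbers).** *Fix $\varepsilon,\delta>0$, $y\ge0$ and an integer $L\ge1$. Whp, the following hold for all $N\in\mathcal N$.*

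*(a) For every $N$-run $\Gamma$, $\ \sup_v\big|\#\{i\in\Gamma:S_i>v\}-|\Gamma|\bar F(v)\big|\le\varepsilon N$.*

*(b) For every $N$-run $\Gamma$, $\ \sum_{i\in\Gamma}D_i^{N,L}\le\varepsilon N$.*

*(c) Let $s\in J_N\cap\delta N\mathbb Z$ satisfy $Z(s)\le CN$, and let $V$ be the set of users present at $s$ with $w_i(s)>y$. Then for all $k$ and all $u\in[s+\delta N,s+2\delta N]$,*
$$
\big|\#\{i\in V:\xi_i(u)=k\}-\pi_k|V|\big|\le\varepsilon N .
$$

*Proof.* On $\mathcal A$ there are at most $2N^3$ $N$-runs. Given $A$, the Dvoretzky–Kiefer–Wolfowitz inequality bounds the failure probability in (a) by $2e^{-2\varepsilon^2N}$ per run. Summing over runs and over $N$ proves (a).

Given $\mathcal G$, the $D_i^{N,L}$ are independent and lie in $[0,L]$. The integral in their definition is $1$-Lipschitz in $u$. Applying (4) on a fixed finite grid of values of $u/N$, and then refining the grid, shows that $\mathbb E[D_i^{N,L}\mid\mathcal G]\to0$ uniformly in $i$ and $N\ge n$. For large $n$, Hoeffding's inequality bounds the failure probability in (b) by $e^{-cN}$ per run, with $c=c(\varepsilon,L)>0$. This proves (b).

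For (c), take $n$ so large that $\delta n\ge d_n$. Cover $[s+\delta N,s+2\delta N]$ by at most $\delta N/h_n+1$ intervals of length $h_n$, each starting at or after $s+\delta N$. Condition on $\mathcal F_s$, which determines $V$. Fix one of these intervals and a node $k$.

By (M), Hoeffding's inequality and $|V|\le CN$, at least $\pi_k|V|-\varepsilon N/K$ trajectories from $V$ stay at $k$ throughout the interval, except with probability $e^{-c'N}$. Here $n$ is large and $c'=c'(\varepsilon,K,C)>0$. The union bound over $k$, the intervals, the at most $N/\delta+1$ values of $s$, and $N$ tends to $0$, because $\log h_n=o(n)$. This gives the lower bound in (c). The upper bound follows by summing the lower bounds over the other nodes. ∎

## 5. Collapse at admissible times

Define the error relative to the network's own workload:
$$
\Delta(t)=\max_k\sup_{y\ge0}\big|x_k(t,y)-\pi_k\bar F_e(y)W(t)/\beta\big| .
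$$

**Proposition 9.** *For each $C\ge1$, $\ \sup\{\Delta(t)/b(t):t\text{ admissible}\}\to0$ in probability.*

*Proof.* Put all the networks on one probability space. Every subsequence has a further subsequence along which, almost surely, the convergence (H1) holds and the conclusions of Lemmas 7 and 8 hold eventually for each rational choice of their parameters. Fix such a subsequence and such an outcome. The rest of the proof is deterministic.

It suffices to show that, along any further subsequence and for any admissible times $t_*=t_*(n)$, the ratio $\Delta(t_*)/b(t_*)$ has $0$ as a limit point.

**Step 0: rescaling and compactness.** Let $N=4b(t_*)$. Extend $A,X,I,W,x_k,Z$ by $0$ to negative times. For $s\le0$, put
$$
\hat x_k(s,y)=\frac{x_k(t_*+Ns,y)}N,\qquad \hat Z(s,y)=\frac{Z(t_*+Ns,y)}N,\qquad \hat W(s)=\frac{W(t_*+Ns)}N .
$$
We omit $y$ when it is $0$, and call $s$ the scaled time.

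Fix a compact interval of scaled times. For large $n$, every corresponding real time $u\ge0$ is admissible and satisfies $b(u)\le N/2$. So $\hat Z\le C$ there. By Lemma 7 and (5), the users present at $u$ arrived in $J_N$ and satisfy
$$
u-t_i\le\kappa NR_i,\qquad\sum_{i\text{ present at }u}R_i1_{\{R_i>L\}}\le\eta(L)N. \tag{6}
$$
Since $w_i\le R_i$, it follows that
$$
\hat W(s)\le yC+L\hat Z(s,y)+\eta(L),\qquad\int_L^\infty\hat Z(s,y)\,dy\le\eta(L). \tag{7}
$$

For rational $\delta>0$ and $y\ge0$, the following hold uniformly for $s$ in compact sets:
$$
\hat x_k(s,y)\le\pi_k\hat Z(s-2\delta,y)+2\delta+o(1), \tag{8}
$$
$$
\hat x_k(s)\ge\pi_k\inf_{s-2\delta\le r\le s}\hat Z(r,y)-2\delta/y-o(1)\qquad(y>0). \tag{9}
$$
To see this, choose a point of $\delta N\mathbb Z$ whose scaled time lies in $[s-2\delta,s-\delta]$, and apply Lemma 8(c) there. If the point is negative, take $V=\emptyset$.

For (8), a user counted by $\hat x_k(s,y)$ either belongs to $V$ or arrived after the grid point. A user in $V$ either is counted by $\hat Z(s-2\delta,y)$ or arrived after scaled time $s-2\delta$. By (H1), these two groups of arrivals total at most $2\delta N+o(N)$.

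For (9), every user of $V$ who has left by scaled time $s$ received more than $y$ units of service after the grid point. The total capacity is $1$, so there are at most $2\delta N/y$ such users.

By (1) and (H1), $\hat W$ differs by $o(1)$, locally uniformly, from a $1$-Lipschitz function. It is bounded by (7). Also, $\hat Z$ is a difference of two locally uniformly bounded monotone functions, given by arrivals and departures. By the Arzelà–Ascoli and Helly theorems, we may pass to a subsequence along which, on $(-\infty,0]$,
$$
\hat W\to w\ \text{ locally uniformly},\qquad\hat Z\to z\ \text{ pointwise}.
$$
Here $w$ is continuous, $0\le z\le C$, and $z$ has at most countably many discontinuities.

**Step 1: $w$ is constant.** Suppose $w(s_0)>0$. Choose $a>0$ such that $w\ge4a$ near $s_0$. Then choose $L$ with $\eta(L)\le a$, and a rational $y\in(0,a/C]$. By (7), $\hat Z(\cdot,y)\ge a/L$ near $s_0$ for large $n$. Taking $\delta$ small in (9) gives
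$$
\min_k\hat x_k\ge\frac{\underline\pi a}{2L}\quad\text{on a neighbourhood of }s_0\text{ in }(-\infty,0],\text{ for large }n. \tag{10}
$$
So $I$ does not increase there. By (1) and (H1), $w$ is constant on this neighbourhood. Thus the set $\{w=w(s_0)\}$ is open and closed, and $w$ is a constant $w_0\ge0$.

**Step 2: the case $w_0=0$.** Fix $\delta>0$ and a power of two $L$. Consider the users present at scaled time $0$ who arrived by scaled time $-\delta$ and have $R_i\le L$.

By (6) their ages are at most $\kappa LN$, so they belong to a bounded number of $N$-runs. By Lemma 8(b), all but $o(N)$ of them spend at least $\underline\pi\delta N/2$ time units at $k_*$ during the scaled interval $[-\delta,0]$. Each of these receives at least $\underline\pi\delta/(2KC)$ units of service in that interval, so it had at least that much residual work at scaled time $-\delta$. Since $\hat W(-\delta)\to0$, their number is $o(N)$.

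The remaining users present at scaled time $0$ number at most $(\delta+\eta(L)+o(1))N$. Letting $\delta\to0$ and $L\to\infty$ gives $z(0)=0$. Hence $\Delta(t_*)/N\le\hat Z(0)+\hat W(0)/\beta\to0$.

From now on assume $w_0>0$.

**Step 3: the fluid equation.** By (7) with $y=0$ and $\eta(L)\le w_0/2$, the function $z$ is bounded below by a positive constant on all of $(-\infty,0]$.

By (10), the $\hat x_k$ are eventually bounded away from zero on each compact interval. In particular, each compact interval eventually corresponds to positive real times. By (H1), a scaled interval of length $\ell$ therefore contains $\ell N+o(N)$ arrivals.

At a continuity point $s$ of $z$, letting $\delta\to0$ in (8) gives $\limsup\hat x_k(s)\le\pi_kz(s)$ for every $k$. Since $\sum_k\hat x_k(s)\to z(s)$, it follows that $\hat x_k(s)\to\pi_kz(s)$. By bounded convergence,
$$
1/\hat x_k\to1/(\pi_kz)\quad\text{in }L^1_{\rm loc}. \tag{11}
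$$

Put $\phi(s)=-\int_s^0dr/z(r)$. We claim that for all $s\le0$ and $y\ge0$,
$$
\hat Z(s,y)\to\int_{-\infty}^s\bar F\big(y+\phi(s)-\phi(a)\big)\,da. \tag{12}
$$

Fix an integer $L>|s|$. Let $\Gamma$ be the set of users whose scaled arrival time $a_i$ lies in $(-L,s]$. For $i\in\Gamma$, put
$$
B_i=\sum_k\mu_k\int_{a_i}^s\frac{1_{\{\xi_i(t_*+Nr)=k\}}}{\hat x_k(r)}\,dr .
$$
The residual requirement of user $i$ at scaled time $s$ is $(S_i-B_i)^+$. By (11) and $\sum_k\mu_k=1$, uniformly in $i\in\Gamma$,
$$
B_i-\big(\phi(s)-\phi(a_i)\big)=\sum_k\frac{\mu_k}{\pi_k}\int_{a_i}^s\frac{1_{\{\xi_i(t_*+Nr)=k\}}-\pi_k}{z(r)}\,dr+o(1).
$$
For any step function $f$ on $[-L,0]$, the absolute value of the sum is at most
$$
\big(\|1/z-f\|_{L^1[-L,0]}+c_fD_i^{N,L}\big)/\underline\pi ,
$$
where $c_f$ depends only on $f$. Step functions are dense in $L^1$, and $\sum_{i\in\Gamma}D_i^{N,L}=o(N)$ by Lemma 8(b). So for each $\varepsilon>0$, all but $o(N)$ users of $\Gamma$ satisfy $|B_i-\phi(s)+\phi(a_i)|\le\varepsilon$.

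Let $\psi(a)=y+\phi(s)-\phi(a)$. Partition $(-L,s]$ into finitely many intervals on each of which $\psi$ varies by at most $\varepsilon$. Applying Lemma 8(a) on each interval gives
$$
\int_{-L}^s\bar F(\psi(a)+3\varepsilon)\,da-o(1)\le\frac{\#\{i\in\Gamma:S_i>y+B_i\}}N\le\int_{-L}^s\bar F(\psi(a)-3\varepsilon)\,da+o(1).
$$
The function $\psi$ is strictly monotone and $\bar F$ has at most countably many jumps. Hence both integrals tend to $\int_{-L}^s\bar F(\psi(a))\,da$ as $\varepsilon\to0$.

Finally, by (6), a user present at scaled time $s$ who arrived by scaled time $-L$ has $R_i\ge(L+s)/\kappa$. By (6) again, the upper limit of the number of such users divided by $N$ tends to $0$ as $L\to\infty$. This proves (12).

**Step 4: $z$ is constant.** The map $\phi$ is a bi-Lipschitz bijection of $(-\infty,0]$. Let $g=z\circ\phi^{-1}$. Taking $y=0$ in (12) and changing variables gives
$$
g(v)=\int_0^\infty\bar F(u)\,g(v-u)\,du,\qquad v\le0 .
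$$
Since $g$ is bounded and $\bar F$ is integrable, this equation shows that $g$ is continuous.

We now use the classical martingale proof of the Choquet–Deny theorem. The function $\bar F$ is a probability density on $[0,\infty)$. Let $\Sigma_j$ be a random walk with this step density. Then $g(v-\Sigma_j)$ is a bounded martingale. Its limit is invariant under finite permutations of the steps, so it is almost surely constant by the Hewitt–Savage law. Therefore $g(v-\Sigma_1)=g(v)$ almost surely.

Since $\bar F>0$ on some interval $[0,u_0]$ with $u_0>0$, continuity shows that $g$ is constant on $[v-u_0,v]$ for every $v$. Thus $z$ is a constant $z_0$.

**Step 5: conclusion.** Now (12) reads $\hat Z(s,y)\to z_0\bar F_e(y)$. Integrating in $y$, with the tail bound in (7), gives $w_0=\beta z_0$.

By (8), $\limsup\hat x_k(0,y)\le\pi_kz_0\bar F_e(y)$ for rational $y$. Summing over $k$ shows that in fact $\hat x_k(0,y)\to\pi_kz_0\bar F_e(y)$. These functions are monotone in $y$, and the limit is continuous and vanishes at infinity. So the convergence is uniform in $y$, and $\Delta(t_*)/N\to0$. ∎

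## 6. Proof of Theorem 5

Fix $M\ge1$ and $\varepsilon\in(0,1)$. Put $C_0=2M+2$ and $C=2C_0+2$. Work on the event where $\mathcal A$ holds, $M_n\le M$, and
$$
\Delta(t)\le\varepsilon\underline\pi\,b(t)/\beta\quad\text{at all admissible }t. \tag{13}
$$
By (H2) and Proposition 9, the lower limit of the probability of this event tends to $1$ as $M\to\infty$, uniformly in $\varepsilon$.

By (13), if some node is empty at an admissible time $s$, then $W(s)\le\varepsilon b(s)$.

Let $t$ be admissible. The set of $s\in[0,t]$ at which some node is empty contains $0$. Let $s$ tend to the supremum of this set, within the set. Then $I(t)-I(s)\to0$, so (1) gives
$$
W(t)\le\sup_{s\le t}\big(X(t)-X(s)+\varepsilon b(s)\big)\le(1-\varepsilon)W^*(t)+\varepsilon Mb(t). \tag{14}
$$
Since $W^*\le Mb$, it follows that $W(t)\le Mb(t)$. Using (13), $\beta\ge1/2$ and $K\underline\pi\le1$, we obtain
$$
Z(t)\le C_0b(t)\quad\text{at all admissible }t. \tag{15}
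$$

Suppose that $Z>C_0b$ somewhere in $[0,\tau]$. Both sides are right-continuous step functions, so there is a first such time $\zeta$, and $\zeta>0$. On $\mathcal A$,
$$
Z(\zeta)\le C_0b(\zeta-)+2b(\zeta)\le Cb(\zeta).
$$
So $\zeta$ is admissible, which contradicts (15).

Hence every $t\le\tau$ is admissible. By (14), $0\le W-W^*\le\varepsilon Mb$. Together with (13), this gives $\Delta^*\le(3M+2)\varepsilon b$ on $[0,\tau]$. Choosing first $M$ large and then $\varepsilon$ small proves the theorem. ∎

## 7. Proofs of the main results

### Proof of Theorem 1

By (S), Donsker's theorem and a random time change, $X(n^2\cdot)/n\Rightarrow Y+\sigma_SB$. Take $\tau=Tn^2$, so that $b\le(1+2\sqrt T)n$.

The limit processes are continuous. Hence the increments of $A(t)-t$ and $X(t)$ over subintervals of $[0,\tau]$ of length at most $n$ are uniformly $o(n)$ in probability. An interval of length at most $N$ splits into $N/n$ such intervals, which gives (H1). Condition (H2) holds because $M_n\le(2\sup_{[0,\tau]}|X|+b(0))/n$.

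Theorem 5 gives the first assertion. The second follows because $W^*(n^2\cdot)/n\Rightarrow\mathcal W$, by continuity of the reflection map. ∎

### A renewal estimate

Assume (R), with $n$ so large that $\rho_n\le1$. Write $\rho_nt_j=U_0+\dots+U_{j-1}$, where $U_1,U_2,\dots$ are copies of $U$ and $U_0$ is the stationary delay. Since $\mathbb EU^2<\infty$, we have $\mathbb EU_0<\infty$. Put
$$
\tilde X(u)=\sum_{i\le A(u)}S_i-\rho_nu,\qquad\omega(\ell)=\sup_{u\le\ell}\big(|A(u)-\rho_nu|+|\tilde X(u)|\big),
$$
and let $H(x)=\mathbb P(U>x)+\bar F(x)$ and $H_0(x)=\mathbb P(U_0>x)$.

**Lemma 10.** *There is a constant $c$, independent of $n$, such that for $c\le x\le\ell$,*
$$
\mathbb P(\omega(\ell)>x)\le c\big[\ell H(x/c)+H_0(x/c)+\ell^2/x^4\big].
$$

*Proof.* For i.i.d. centred variables $V_j$ of variance $v$, we have the Hoffmann-Jørgensen-type bound
$$
\mathbb P\Big(\max_{j\le m}|V_1+\dots+V_j|>3a\Big)\le m\,\mathbb P(|V_1|>a)+(mv/a^2)^2 .
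$$
Indeed, if no step exceeds $a$ in absolute value, the walk first leaves $[-a,a]$ at a point of $[-2a,2a]$. It must then move by more than $a$ again. Apply Kolmogorov's inequality twice.

Take $m=\lceil2\ell\rceil$ and $a=x/24$, and apply this bound to $U_j-1$ and to $S_j-1$. Outside an event of the stated probability,
$$
|\rho_nt_j-j|\le x/4\quad\text{and}\quad|S_1+\dots+S_j-j|\le x/4\qquad\text{for all }j\le m.
$$
In that case $t_m>\ell$. For $u\le\ell$, comparing $u$ with the neighbouring arrival times gives $|A(u)-\rho_nu|\le x/4+1$. Then $|\tilde X(u)|\le x/2+1$. So $\omega(\ell)\le x$ when $x\ge8$. ∎

### Proof of Theorem 2

Let $\tau_n$ be arbitrary. We check (H1) and (H2), using that the input has stationary increments.

*Condition (H1).* Cover $J_N$ by $N$ consecutive intervals of length $N$. By Lemma 10 and (3),
$$
\sum_{N\in\mathcal N}N\,\mathbb P(\omega(N)>\varepsilon N)\to0\qquad(0<\varepsilon<1).
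$$
Any interval of length at most $N$ in $J_N$ lies in two adjacent covering intervals. Since $\rho_n\to1$, (H1) follows.

*Condition (H2).* Let $M$ be a power of two. For $N\ge Mn$, cover $J_N$ by $N/n$ consecutive intervals of length $nN$. By Lemma 10 and (3),
$$
\sum_{N\in\mathcal N,\ N\ge Mn}\frac Nn\,\mathbb P\big(\omega(nN)>\alpha N/12\big)\le o(1)+\frac{c'}M,
$$
with $c'$ independent of $M$. Outside an event of at most this probability,
$$
|\tilde X(t)-\tilde X(s)|\le\alpha N/4\quad\text{whenever }N\ge Mn,\ s,t\in J_N,\ |t-s|\le nN .
$$
For arbitrary $s\le t\le\tau$, apply this with $N=Mb(s)$ to successive pieces of $[s,t]$. For large $n$ we have $1-\rho_n\ge\alpha/(2n)$, and so
$$
X(t)-X(s)\le\frac{\alpha N}4\Big(1+\frac{t-s}{nN}\Big)-\frac{\alpha(t-s)}{2n}=\frac\alpha4\Big(Mb(s)-\frac{t-s}n\Big). \tag{16}
$$
Put $M'=8M+32/\alpha$. By (2), (16) and $b(t)\ge n$,
$$
X(t)-X(s)+b(s)\le0\quad\text{if }b(s)\ge M'b(t). \tag{17}
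$$
If instead $b(s)<M'b(t)$, then (16) bounds the left side of (17) by $(1+\alpha M/4)M'b(t)$. This proves (H2).

*(a)* Theorem 5 gives $\Delta^*(\tau_n)/n\to0$ in probability. Since the sequence $\tau_n$ is arbitrary, (a) follows.

*(b)* Apply (17) with $t=\tau_n$, and let $T\ge M'^2$. Except with probability $c'/M+o(1)$, the supremum defining $W^*(\tau_n)$ may be restricted to $s\ge\tau_n-Tn^2$.

The restricted supremum has the law of $W^*(Tn^2)$, and $W^*(Tn^2)/n\Rightarrow\mathcal W(T)$. As $T\to\infty$, $\mathcal W(T)$ converges in law to an exponential variable with rate $2\alpha/\sigma^2$. Letting $M\to\infty$, we get $W^*(\tau_n)/(\beta n)\Rightarrow E$. Now (b) follows from (a).

*(c)* We use Loynes' construction [10]. Extend the input to a stationary ergodic marked point process on $\mathbb R$. Let $x^{(u)}$ be the queue-length process started empty at time $-u$.

The network is monotone. If all residual requirements in one network are at most those in another with the same trajectories, then each node of the first holds no more users. Each user of the first is then served at least as fast. By induction over event times, the ordering persists.

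So $x^{(u)}(t)$ increases, as $u\to\infty$, to a stationary process $x^{(\infty)}(t)$ with possibly infinite coordinates. Since $x^{(u)}(0)$ has the law of $x(u)$, the vector $x(u)$ converges in law to $x^{(\infty)}(0)$.

Only finitely many users arrive in a bounded interval. Hence the events $\{\sum_kx_k^{(\infty)}(t)=\infty\}$ decrease in $t$. They all have the same probability, so they are almost surely shift invariant and have probability $0$ or $1$. If the probability were $1$ for infinitely many $n$, a sufficiently fast-growing sequence $\tau_n$ would contradict (b).

Thus $x(\infty):=x^{(\infty)}(0)$ is finite for large $n$. Choose $\tau_n\ge n^3$ so that the laws of $x(\tau_n)$ and $x(\infty)$ are within $1/n$ in total variation, and apply (b). ∎

### Proof of Theorem 3

If (i) holds, then (M) holds. So (ii) and (iii) follow from Theorems 1 and 2.

Suppose (i) fails, and pass to a subsequence along which $n\theta_n$ is bounded. Since $\gamma\ne\mu$ and both are probability vectors, some node $k$ has $\gamma_k>\mu_k$. Let $q=|Q_{kk}|\sup_nn\theta_n$. Choose $L$ large and $\delta\in(0,1)$ small so that
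$$
a:=\gamma_ke^{-q\delta}\,\mathbb E[S_1;S_1\le L]-\mu_k>0 .
$$

Take any deterministic times $u_n\ge n$. Consider the users who enter at node $k$ during $(u_n-\delta n,u_n]$, have $S_i\le L$, and whose trajectories stay at $k$ for their first $\delta n$ time units.

By the law of large numbers, whp they bring at least $(\mu_k+a/2)\delta n$ units of work. By time $u_n$ they have been served only by node $k$, so they have received at most $\mu_k\delta n$ units. Hence
$$
\mathbb P\big(x_k(u_n)/n\ge a\delta/(2L)\big)\to1 .
$$
But both $\pi_k\mathcal W(t)/\beta$ and $\pi_kE$ give positive mass to $[0,a\delta/(2L))$. So (ii) and (iii) both fail. ∎

### Proof of Corollary 4

Let $i=A(s_n)+1$ and $\zeta_n=W^*(s_n)/(\beta n)$. By (S), $S_i$ has law $F$ and is independent of $\zeta_n$. We have shown that $\zeta_n$ converges in law to $\mathcal W(t)/\beta$ or to $E$, respectively. It therefore suffices to prove that $\chi_n/n-S_i\zeta_n\to0$ in probability.

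Apply Theorem 5 with $\tau=s_n+n^2$, so that $b=n$ on $[s_n,\tau]$. Fix $L$. Below, $o(1)$ is in probability and uniform in $u\in[0,L]$.

By (H1), $(t_i-s_n)/n=o(1)$ and $W^*(t_i+un)/(\beta n)=\zeta_n+o(1)$. Hence
$$
x_k(t_i+un)/n=\pi_k\zeta_n+o(1).
$$
By (4), $\xi_i$ spends $(\pi_ku+o(1))n$ time units at node $k$ during $[t_i,t_i+un]$.

Fix $\varepsilon>0$. On $\{\zeta_n\ge\varepsilon\}$, as long as the user is present, the service it has received by age $un$ is
$$
\sum_k\frac{\mu_k\pi_ku}{\pi_k\zeta_n}+o(1)=\frac u{\zeta_n}+o(1).
$$
On $\{\zeta_n<\varepsilon\}$, the same computation gives the lower bound $u/\varepsilon-o(1)$.

Since $S_i$ and $\zeta_n$ are tight and $L$ is arbitrary, $\chi_n/n=S_i\zeta_n+o(1)$ on the first event, and $\chi_n/n\le\varepsilon S_i+o(1)$ on the second. Letting $\varepsilon\to0$ completes the proof. ∎
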